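\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\arraystretch}{1.5}

\begin{document}

\title{An elementary proof of the torsional stability\\
of the low vertical modes of a fish-bone bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 1-mode and 2-modes approximations of the fish-bone model for suspension bridges. Berchio and Gazzola proved that their vertical modes are torsionally stable below explicit energy levels. We give a short self-contained proof, in which the torsional oscillations are compared with the vertical mode, with its square, and with their derivatives. The proof needs no elliptic integral, no estimate of the period and no Floquet theory. It also improves each of the three original thresholds.
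\end{abstract}

\section{Introduction}

The Tacoma Narrows Bridge withstood months of vertical oscillations and fell soon after they turned into torsional ones, see \cite{ammann}. Berchio-Gazzola \cite{bg} traced this transition to the nonlinearity of the structure. They describe the deck as a \emph{fish-bone}, namely a hinged beam carrying rigid cross sections that can turn around it. For small angles and a cubic restoring force, their normalized equations are
\begin{equation}\label{pde}
\left\{\begin{array}{l}
y_{tt}+y_{xxxx}+2y(1+y^2+3z^2)=0\\
z_{tt}-z_{xx}+6z(1+3y^2+z^2)=0
\end{array}\right.\qquad(0<x<\pi),
\end{equation}
with $y=y_{xx}=z=0$ at $x=0$ and $x=\pi$. Here $y$ is the vertical displacement and $z$ is proportional to the torsional angle. The main theoretical result of \cite{bg}, stated there as Theorems 3 and 4, gives explicit energies below which the vertical modes of the first two Galerkin approximations of \eqref{pde} are torsionally stable.

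The problem is to show that some Hill equations, whose coefficients depend on a solution of a Duffing equation, have only bounded solutions. In \cite{bg} the period of that solution is written as an elliptic integral and estimated from both sides. The estimates are inserted in two stability criteria quoted from Zhukovskii \cite{zhk}, and the resulting irrational inequalities are solved for the energy. The criteria of Zhukovskii were later applied to other bridge models by Berchio-Ferrero-Gazzola \cite{bfg} and Arioli-Gazzola \cite{ag}. They compare the Hill equation with harmonic oscillators, and this is why the period has to be known. One is then led to ask:
$$
\mbox{\bf can torsional stability be proved without any knowledge of the period?}\eqno{\mbox{\bf (Q)}}
$$

The work closest to ours is by Gasparetto-Gazzola \cite{gg}. For $\ddot y+y+y^3=0$, they determine the first resonance tongue of $\ddot\xi+(\gamma+y^2)\xi=0$ by means of explicit solutions given by Jacobi functions. For the other tongues they use a criterion of Burdina, which leads again to elliptic integrals. Marchionna-Panizzi \cite{mp} study the tongues of more general coupled oscillators at small energies, and relate some of these problems to the Lam\'e equation.

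In this paper we answer {\bf (Q)} in the affirmative. The vertical mode, its square minus a constant, and the derivatives of these two functions solve four Hill equations of the same form as the torsional ones. While the deck moves from equilibrium to its largest displacement, each of the four functions turns in the phase plane by exactly $\pi/2$ or $\pi$, \emph{however long this motion takes}. Hence it is enough to compare coefficients, and the thresholds come from inequalities which are linear in the square of the mode.

Taken one by one, the ingredients are classical. Lemma \ref{sturm} is the Sturm comparison theorem in the form given by Pr\"ufer \cite{prufer}. Lemma \ref{reflection} is a known property of Hill equations with even coefficient, which follows from the formulas in Magnus-Winkler \cite[Section 1.3]{mw}; we prove it through the symmetry of a central orbit about its apses \cite[\S14]{ll}. The four functions in Lemma \ref{four}, if written in terms of Jacobi functions, are Lam\'e polynomials \cite[Chapter XXIII]{ww}. Our contribution is to use them as barriers for the torsional equations. All three lemmas are proved below.

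In Section \ref{modes} we recall the notion of stability. The result is stated in Section \ref{result} and proved in Section \ref{proof}.

\section{Vertical modes and torsional stability}\label{modes}

The setting is that of \cite{bg}. For $m\in\{1,2\}$, the $m$-modes system is obtained by seeking $y(\cdot,t)$ and $z(\cdot,t)$ in the span of $\sin x,\dots,\sin(mx)$ and by projecting \eqref{pde} orthogonally on this space. Let $1\le k\le m$. Since $4\sin^3(kx)=3\sin(kx)-\sin(3kx)$ and $3k>m$, the couple $(y,z)=(\overline y_k(t)\sin(kx),0)$ solves the $m$-modes system if and only if
\begin{equation}\label{duffing}
\ddot{\overline y}_k+\lambda\,\overline y_k+\frac32\,\overline y_k^3=0\,,\qquad\lambda=k^4+2\,.
\end{equation}
A nontrivial solution of \eqref{duffing} is called a \emph{$k$-th vertical mode}. Its energy is constant in time and is an increasing function of the amplitude $A=\|\overline y_k\|_\infty$:
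\begin{equation}\label{energy}
E=\frac12\,\dot{\overline y}_k^2+\frac\lambda2\,\overline y_k^2+\frac38\,\overline y_k^4\equiv\frac\lambda2\,A^2+\frac38\,A^4\,.
\end{equation}

Linearized at this solution, the second equation in \eqref{pde} becomes
$$z_{tt}-z_{xx}+6z+18\,\overline y_k^2\sin^2(kx)\,z=0\,.$$
For $i,j,k\in\{1,2\}$, the integral $\frac2\pi\int_0^\pi\sin^2(kx)\sin(ix)\sin(jx)\,dx$ equals $\frac34$ if $i=j=k$, equals $\frac12$ if $i=j\ne k$, and vanishes if $i\neq j$. After projection, the Fourier components of $z$ therefore solve the uncoupled Hill equations
\begin{equation}\label{hills}
\ddot\xi_i+a_{i,k}(t)\,\xi_i=0\qquad(i=1,\dots,m),
\end{equation}
where
$$
a_{1,1}=7+\frac{27}2\,\overline y_1^2\,,\qquad a_{2,1}=10+9\,\overline y_1^2\,,\qquad
a_{1,2}=7+9\,\overline y_2^2\,,\qquad a_{2,2}=10+\frac{27}2\,\overline y_2^2\,.
$$

\begin{definition}
The vertical mode $\overline y_k$ of the $m$-modes system is {\bf torsionally stable} if the zero solution of \eqref{hills} is stable, that is, if all the solutions of \eqref{hills} are bounded together with their derivatives.
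\end{definition}

\section{The 1-mode and the 2-modes systems}\label{result}

The two systems can be treated at once. In Section \ref{proof} we prove

\begin{theorem}\label{main}
In both the 1-mode and the 2-modes system, the first vertical mode is torsionally stable whenever
$$
\|\overline y_1\|_\infty^2\le\frac{20}{27}\quad\Longleftrightarrow\quad E\le\frac{320}{243}\,.
$$
In the 2-modes system, the second vertical mode is torsionally stable whenever
$$
\|\overline y_2\|_\infty^2\le\frac23\quad\Longleftrightarrow\quad E\le\frac{37}{6}\,.
$$
\end{theorem}

The two equivalences follow from \eqref{energy}. The next table shows that Theorem \ref{main} contains \cite[Theorems 3 and 4]{bg}.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $A^2$ in \cite{bg} & $A^2$ in Theorem \ref{main} & $E$ in \cite{bg} & $E$ in Theorem \ref{main}\\
\hline
$m=1,\ k=1$ & $\frac{10}{21}\approx0.476$ & $\frac{20}{27}\approx0.741$ & $\frac{235}{294}\approx0.799$ & $\frac{320}{243}\approx1.317$\\
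\hline
$m=2,\ k=1$ & $\frac13\approx0.333$ & $\frac{20}{27}\approx0.741$ & $\frac{13}{24}\approx0.542$ & $\frac{320}{243}\approx1.317$\\
\hline
$m=2,\ k=2$ & $\frac{32}{51}\approx0.627$ & $\frac23\approx0.667$ & $\frac{5024}{867}\approx5.795$ & $\frac{37}{6}\approx6.167$\\
\hline
\end{tabular}
\par\vskip3mm
{\bf Squared amplitudes and energies up to which stability is proved.}
\end{center}

For $m=1$, a sharper estimate of the period would not give the same gain: according to \cite[Remark 2]{bg}, the criterion of Zhukovskii with the exact period applies only up to $E\approx0.944$. Our conditions are still only sufficient. The numerical experiments in \cite{bg} place the loss of stability at $E\approx4.9$ for the first mode and at $E\approx8.33$ for the second.

\section{Proof of Theorem \ref{main}}\label{proof}

From now on we write $y$ for $\overline y_k$. The point $(y,\dot y)$ runs around the closed curve \eqref{energy}. Up to a translation of time, there is then $\tau>0$ such that
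\begin{equation}\label{quarter}
y(0)=0\,,\qquad \dot y>0\ \mbox{ in }[0,\tau)\,,\qquad y(\tau)=A\,,\qquad\dot y(\tau)=0\,.
\end{equation}
Uniqueness for \eqref{duffing} gives $y(-t)=-y(t)$ and $y(2\tau-t)=y(t)$. Hence all the linear equations that we shall meet have the form
\begin{equation}\label{hill}
\ddot\xi+a(t)\xi=0\,,\qquad a\in C^0(\R)\,,\qquad a(t)=a(-t)=a(2\tau-t)>0\,.
\end{equation}
If $\xi$ is a nontrivial real solution, we put $\xi=r\sin\theta$ and $\dot\xi=r\cos\theta$ with $r>0$, so that
\begin{equation}\label{angle}
\dot\theta=\cos^2\theta+a\sin^2\theta>0\,,\qquad 2\xi\dot\xi=r^2\sin2\theta\,.
\end{equation}
Up to constant factors, \eqref{hill} has one odd solution, with $\theta(0)=0$, and one even solution, with $\theta(0)=\frac\pi2$. We denote by $\Theta_o(a)$ and $\Theta_e(a)$ the respective values of $\theta(\tau)-\theta(0)$. These two angles are positive, and they increase with the coefficient.

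\begin{lemma}\label{sturm}
Let $a$ and $b$ be as in \eqref{hill}, with $a\le b$ and $a(0)<b(0)$. Then $\Theta_o(a)<\Theta_o(b)$ and $\Theta_e(a)<\Theta_e(b)$.
\end{lemma}
\begin{proof}
Let $\theta$ and $\varphi$ be angles for $a$ and $b$ with the same initial value, and let $\delta=\varphi-\theta$. By \eqref{angle} we have $\dot\delta=h\delta+(b-a)\sin^2\varphi$, where $h=(a-1)\sin(\varphi+\theta)\frac{\sin\delta}{\delta}$ is continuous (the quotient being $1$ when $\delta=0$). Therefore
$$\delta(\tau)=\int_0^\tau e^{\int_t^\tau h}\,\big(b(t)-a(t)\big)\sin^2\varphi(t)\,dt>0\,,$$
since the integrand is nonnegative, and positive for small $t>0$.
\end{proof}

The two angles are enough to detect stability.

\begin{lemma}\label{reflection}
If $\Theta_o(a)$ and $\Theta_e(a)$ both belong to $(0,\frac\pi2)$, or both belong to $(\frac\pi2,\pi)$, then all the solutions of \eqref{hill} are bounded in $\R$ together with their derivatives.
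\end{lemma}
\begin{proof}
Let $s$ and $c$ be the odd and the even solution. By \eqref{angle}, at $t=\tau$ the product $s\dot s$ has the sign of $\sin2\Theta_o$ and $c\dot c$ has the sign of $-\sin2\Theta_e$. These signs are opposite, so we may multiply $s$ by a positive constant and obtain $c\dot c+s\dot s=0$ at $t=\tau$. The same equality holds at $t=0$.

The complex solution $\zeta=c+{\rm i}s$ never vanishes, because $c$ and $s$ are independent, and we have just seen that $\dot\zeta(t_0)/\zeta(t_0)$ is purely imaginary for $t_0\in\{0,\tau\}$. Thus $\zeta(t)/\zeta(t_0)$ and the complex conjugate of $\zeta(2t_0-t)/\zeta(t_0)$ solve \eqref{hill} with the same data at $t_0$, and they coincide. It follows that $|\zeta|$ and $|\dot\zeta|$ are symmetric about both $0$ and $\tau$. Hence they are $2\tau$-periodic, and $c,s,\dot c,\dot s$ are bounded.
\end{proof}

The vertical mode itself provides four coefficients for which one of the angles is known exactly.

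\begin{lemma}\label{four}
There exists $\rho>A^2/2$ such that
$$
\Theta_o\big(\lambda+\tfrac32y^2\big)=\Theta_e\big(\lambda+\tfrac92y^2\big)=\frac\pi2\,,\qquad
\Theta_o\big(4\lambda+9y^2\big)=\Theta_e\big(4\lambda+\tfrac92(y^2+\rho)\big)=\pi\,.
$$
\end{lemma}
\begin{proof}
Put $g(v)=4\lambda v+\frac92v^2$. From \eqref{duffing} and \eqref{energy} we get
$$\frac{d^2}{dt^2}\,y^2=2\dot y^2+2y\ddot y=4E-g(y^2)\,.$$
Since $g(A^2/2)<4E=2\lambda A^2+\frac32A^4<g(A^2)$, we have $4E=g(\rho)$ for some $\rho\in(A^2/2,A^2)$. Let $w=y^2-\rho$, so that $\ddot w+g(y^2)-g(\rho)=0$. The equations for $y$ and $w$, and their derivatives, read
$$
\begin{array}{ll}
\ddot y+\big(\lambda+\frac32y^2\big)\,y=0\,,\qquad & \dddot y+\big(\lambda+\frac92y^2\big)\,\dot y=0\,,\\
\ddot w+\big(4\lambda+\frac92(y^2+\rho)\big)\,w=0\,,\qquad & \dddot w+\big(4\lambda+9y^2\big)\,\dot w=0\,.
\end{array}
$$
Here $y$ and $\dot w$ are odd, while $\dot y$ and $w$ are even.

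By \eqref{angle}, the angle of a solution $\xi$ grows by exactly $\frac\pi2$ between consecutive zeros of $\xi\dot\xi$. By \eqref{quarter}, the zeros of $y\dot y$ in $[0,\tau]$ are the two endpoints, and those of $w\dot w=2(y^2-\rho)y\dot y$ are the endpoints and one interior point. So $y$ turns by $\frac\pi2$ and $w$ turns by $\pi$. The same holds, respectively, for $\dot y$ and $\dot w$: by the equations on the left, $\dot y\ddot y$ and $\dot w\ddot w$ have the same zeros as $y\dot y$ and $w\dot w$.
\end{proof}

It remains to compare the coefficients. Let $i\in\{1,2\}$.

\medskip\noindent
\emph{The second mode.} Here $\lambda=18$ and $y^2\le\frac23$, whence
$$a_{i,2}\le10+\tfrac{27}2y^2\le18+\tfrac32y^2\le18+\tfrac92y^2\,,\qquad a_{i,2}(0)<18\,.$$
By Lemmas \ref{sturm} and \ref{four}, both $\Theta_o(a_{i,2})$ and $\Theta_e(a_{i,2})$ belong to $(0,\frac\pi2)$.

\medskip\noindent
\emph{The first mode.} Here $\lambda=3$ and $y^2\le\frac{20}{27}$, whence
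$$3+\tfrac32y^2\le3+\tfrac92y^2<a_{i,1}\le12+\tfrac{27}4y^2\le\min\Big\{12+9y^2,\ 12+\tfrac92(y^2+\rho)\Big\}\,,\qquad a_{i,1}(0)<12\,.$$
Indeed, the third inequality of the chain amounts to $y^2\le\frac{20}{27}$ if $i=1$ and to $y^2\le\frac89$ if $i=2$, and the fourth holds because $\rho>y^2/2$. By Lemmas \ref{sturm} and \ref{four}, both $\Theta_o(a_{i,1})$ and $\Theta_e(a_{i,1})$ belong to $(\frac\pi2,\pi)$.

\medskip
In either case Lemma \ref{reflection} applies to each equation in \eqref{hills}, and Theorem \ref{main} follows.\hfill$\Box$

\end{document}
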